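\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\title{The sharp damping threshold for second-order gradient systems\\ with definable potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every bounded solution of
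\[
u''(t)+\gamma(t)u'(t)+\partial G(u(t))\ni0
\]
has finite length and converges to a critical point when $G$ is locally Lipschitz and definable in an o-minimal structure, and $\gamma(t)=a/t^\alpha$ with $a>0$ and $0\le\alpha<1$. For $\gamma(t)=a/t$ the same holds if $a>1+2/p$, where $p=1$ for Lipschitz potentials and $p\in(1,2]$ when $\nabla G$ is $(p-1)$-H\"older. In particular, bounded trajectories of Nesterov's flow converge for every real-analytic potential, convex or not. The range is optimal: for all other $a>0$ and $\alpha\ge0$, including the endpoint $a=1+2/p$, we construct bounded solutions without a limit. The main tool is a virial inequality with the best constant for definable functions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{An overview of previous results}

Let $G:\R^N\to\R$ be locally Lipschitz, let $\partial G$ be its Clarke subdifferential, and let $\gamma$ be a positive function. We ask whether the bounded solutions of
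\begin{equation}\label{sys}
u''(t)+\gamma(t)u'(t)+\partial G(u(t))\ni0,\qquad t\ge t_0>0,
\end{equation}
have a limit as $t\to\infty$.

\medskip\noindent
\textbf{Constant damping.} Haraux and Jendoubi \cite{HJ98} proved convergence for analytic $G$. B\'egout, Bolte and Jendoubi \cite[Theorem 4.1]{BBJ} extended this to $C^2$ Kurdyka--{\L}ojasiewicz (KL) functions whose desingularizing functions satisfy $\vphi'(s)\ge\beta/\sqrt s$, and thereby to all $C^2$ definable functions. They obtained finite length, and a rate given by a one-dimensional worst-case equation. Both proofs differentiate a deformed energy containing the term $\langle\nabla G(u),u'\rangle$, so they need a bounded Hessian. The discrete result of Josz, Lai and Li \cite{JLL} likewise assumes a locally Lipschitz gradient.

\medskip\noindent
\textbf{Vanishing damping, nonconvex potentials.} Cabot, Engler and Gadat \cite{CEG} made a systematic study of the case $\gamma(t)\to0$. Haraux and Jendoubi \cite{HJ13} proved convergence when $\gamma(t)\ge c/t^\alpha$ with $\alpha$ small enough, under a uniform {\L}ojasiewicz inequality and the assumption that all critical points are global minimizers; see also Balti \cite{Balti}. Other nonconvex results add a Hessian-driven damping to the equation \cite{MFO}.

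\medskip\noindent
\textbf{Vanishing damping, convex potentials.} The choice $\gamma(t)=a/t$, in particular $a=3$, models Nesterov's method \cite{SBC}. For convex $G$ having a minimizer, trajectories converge if $a>3$ \cite{ACPR,May} and, as Jang and Ryu showed, if $a=3$ \cite{JR}. Their length may be infinite \cite{Ryu}. For each $a<3$, Morteza \cite{Mor2} constructed a $C^\infty$ convex potential with a bounded nonconvergent trajectory. The number $1+2/p$ is familiar in this theory. Convergence holds for $a>1+2/p$ if the convex function $G$ satisfies the flatness condition
\begin{equation}\label{flat}
G(x)-\min G\le\tfrac1p\langle\nabla G(x),x-x^*\rangle
\end{equation}
near its minimizers $x^*$; see \cite{ADR} and its references. The same number separates convergence from escape to infinity for an explicit convex family \cite{Mor1}.

\medskip
To our knowledge, these works leave two questions open.
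\begin{itemize}
\item[--] \emph{Does convergence for definable potentials require any smoothness?}
\item[--] \emph{How little damping is enough for an arbitrary definable, or even polynomial, potential?}
\end{itemize}

\subsection{Main results}

Let $G$ be locally Lipschitz and definable. Put $p=1$, or take $p\in(1,2]$ if $\nabla G$ is locally $(p-1)$-H\"older. For $\gamma(t)=a/t^\alpha$ with $a>0$ and $\alpha\ge0$, we answer both questions (Corollary \ref{iff}):
\begin{quote}
\emph{All bounded solutions converge, for all such $G$, if and only if $\alpha<1$, or $\alpha=1$ and $a>1+2/p$. In that case they all have finite length.}
\end{quote}
Theorem \ref{main} covers more general dampings and gives a worst-case rate of the kind found in \cite{BBJ}. The argument runs as follows.
\begin{enumerate}
\item The multiplier $(x-x^*)/p$ of \eqref{flat} is not available for a general potential. We construct a substitute on finite sets by differentiating definable curves, in the spirit of Kurdyka's proof of the KL inequality \cite{Kur}.
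\item The finiteness principle of Fefferman and Shvartsman \cite{FS} takes us from finite sets to whole curves. It loses a dimensional constant, so we apply it only to a small correction of an explicit multiscale multiplier. This preserves the constant $1/p$ (Theorem \ref{virial}).
\item We test \eqref{sys} against this multiplier. This bounds from below the energy dissipated during a time of order $1/\gamma$, and finite length follows.
\item For $a\le1+2/p$, we use a horseshoe in two fast variables to make a third, slow variable oscillate forever (Theorem \ref{counter}).
\end{enumerate}

\noindent
\textbf{Notation.} The Euclidean norm is $\|\cdot\|$, the $L^2$ norm in time is $\|\cdot\|_2$, and $B_R$ is the closed ball of radius $R$ centered at $0$. We write $z_\pm=\max(\pm z,0)$. A \emph{solution} of \eqref{sys} is a $C^1$ curve on a half-line, with locally absolutely continuous derivative, that satisfies \eqref{sys} almost everywhere.

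Section \ref{S2} proves the virial inequality and Section \ref{S3} applies it to \eqref{sys}. Section \ref{S4} contains the convergence theorem and the counterexample, and Section \ref{S5} their consequences. The facts (O1)--(O5) on o-minimal structures are listed in the Appendix.

\section{Structural results: a virial inequality for definable functions}\label{S2}

\begin{defi}[\textbf{Tame potentials and gauges}]
Fix an o-minimal structure on the real field.
\begin{itemize}
\item[(i)] $G:\R^N\to\R$ is \emph{tame} if it is locally Lipschitz and its restriction to each ball is definable.
\item[(ii)] Every tame function is said to satisfy $(H_1)$. For $p\in(1,2]$, it satisfies $(H_p)$ on $B_R$ if it is $C^1$ and $\nabla G$ is $(p-1)$-H\"older on $B_R$.
\item[(iii)] A \emph{gauge} is a continuous, concave, definable function $\vphi:[0,s_0)\to\R_+$ with $\vphi(0)=0$, of class $C^1$ on $(0,s_0)$ with $\vphi'>0$.
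\end{itemize}
\end{defi}

Under $(H_p)$, $p\in[1,2]$, there is $K$ such that for all $\delta>0$ and $x,\tilde x\in B_R$,
\begin{equation}\label{holder}
\|x-\tilde x\|\le\delta,\quad \xi\in\partial G(x),\quad\tilde\xi\in\partial G(\tilde x)\quad\Longrightarrow\quad\|\xi-\tilde\xi\|\le K\delta^{p-1}.
\end{equation}

\begin{thm}[\textbf{Finiteness principle} {\cite[Theorem 1.1]{FS}}]\label{FS}
Let $(M,\varrho)$ be a metric space and let $F(t)\subset\R^N$ be nonempty, compact and convex for each $t\in M$. Suppose that $F$ has a $\lambda$-Lipschitz selection on every subset of $M$ with at most $2^N$ points. Then $F$ has a $C_N\lambda$-Lipschitz selection on $M$, where $C_N$ depends only on $N$.
\end{thm}

The goal of this section is the following statement, which involves no differential equation.

\begin{thm}[\textbf{Virial inequality}]\label{virial}
Let $G$ be tame and satisfy $(H_p)$ on $B_R$, and let $\eps>0$. There is a gauge $\vphi$ such that the following holds for all small $s>0$. Let $I$ be a compact interval, let $u:I\to B_R$ be $C^1$ with $G(u)\le s$, and let $\xi(t)\in\partial G(u(t))$ for $t\in I$. Then there is a Lipschitz map $X:I\to\R^N$ such that
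\begin{gather}
\|X\|\le s\vphi'(s)\quad\text{and}\quad\langle\xi,X\rangle\ge G(u)-\eps\big(2s-G(u)\big)\quad\text{on }I,\label{Xa}\\
\int_I\langle X',u'\rangle\le\Big(\frac1p+\eps\Big)\int_I\|u'\|^2.\label{Xb}
\end{gather}
\end{thm}

By decreasing $p$ slightly if necessary, we may assume that it is rational. Set $k=2^N$, $\delta=s^{1/p}$ and
\[
\cG_s=\{(x,\xi);\ x\in B_R,\ \xi\in\partial G(x),\ G(x)\le s\}.
\]
We assume $\cG_s\ne\emptyset$ for all $s>0$, since otherwise there is nothing to prove. Given an integer $n\ge2$, put
\[
h=\delta^{1/n},\qquad r_m=h^m\quad(m\ge0),\qquad\mu(d)=\#\{m\in\{1,\dots,n\};\ r_m\ge d\}.
\]
In this section the constants $C,C_1,C_2$ depend only on $G,R,p,N$. In particular they do not depend on $n$.

\subsection{Multipliers on finite sets}

\begin{lem}[\textbf{Approximate dilations}]\label{finite}
For each $n$ there is a gauge $\vphi_0$ with the following property. For all small $s$ and all $(x_i,\xi_i)_{1\le i\le k}\in\cG_s^k$, there are vectors $V_i$ with $\|V_i\|\le s\vphi_0'(s)$ and
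\begin{gather}
\langle\xi_i,V_i\rangle\ge G(x_i)-\frac sn,\label{V1}\\
\Big\|V_i-V_j-\frac{\mu(\|x_i-x_j\|)}{pn}(x_i-x_j)\Big\|\le\frac2n\big(\|x_i-x_j\|+\delta\big).\label{V2}
\end{gather}
\end{lem}

\begin{proof}
Define the cost of a tuple as the infimum of $\max_i\|V_i\|$ over the solutions of \eqref{V1}--\eqref{V2}, truncated at $1$. The cost is $1$ if there is no solution. Let $\rho(s)$ be the supremum of the costs over $\cG_s^k$. By (O1) there is a definable tuple $(x_i(s),\xi_i(s))_i\in\cG_s^k$ of cost at least $\rho(s)/2$. We claim that $V_i=sx_i'(s)$ solves \eqref{V1}--\eqref{V2} for this tuple when $s$ is small.

Let $g(s)=G(x_i(s))\le s$. By (O4) and definability, $\langle\xi_i,V_i\rangle=sg'=g+s^2(g/s)'$ for small $s$. If $g/s$ is bounded, the last term is $o(s)$ by (O3). Otherwise $g/s\to-\infty$ as $s\to0$, so $g/s$ is increasing near $0$ and the last term is nonnegative. This proves \eqref{V1}.

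Let $y=x_i-x_j$ and $d=\|y\|$. Near $s=0$, the integer $\mu=\mu(d)$ is constant. If $\mu=n$, then $y/\delta$ is bounded and (O3) gives $sy'=y/p+o(\delta)$. If $\mu<n$, then $d>r_{\mu+1}$ and $d/r_\mu$ is bounded. By l'H\^opital's rule,
\[
\lim_{s\to0}\frac{sd'}d=\lim_{s\to0}\frac{\log d}{\log s}\in\Big[\frac\mu{pn},\frac{\mu+1}{pn}\Big].
\]
Moreover (O3), applied to $y/d$, gives $sy'=(sd'/d)y+o(d)$. In both cases \eqref{V2} follows.

Hence $\rho(s)\le2s\sum_i\|x_i'(s)\|$. Set $\vphi_0(s)=\sqrt s+2\sum_i\|x_i(s)-x_i(0^+)\|_{\ell^1}$. The coordinates of $x_i$ are monotone near $0$, so $\rho(s)<s\vphi_0'(s)$ there, and $s\vphi_0'(s)<1$ by (O3). Every tuple therefore has a solution with the required bound. Finally $\vphi_0'$ is definable and tends to $\infty$ at $0$, so it is decreasing near $0$ and $\vphi_0$ is a gauge.
\end{proof}

\subsection{Free directions}

The dilation factor in \eqref{V2} depends on the scale. To reconcile the different scales along a curve, we need vectors that can be added to the $V_i$ at little cost.

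For $x_0\in B_R$, let $\Sigma_s(x_0)$ be the set of $Z_0\in\R^N$ with the following property: for every $(x_i,\xi_i)_{1\le i\le k}\in\cG_s^k$ there are $Z_1,\dots,Z_k$ such that
\begin{equation}\label{Z}
\|Z_i-Z_j\|\le\|x_i-x_j\|+\delta\quad(0\le i,j\le k),\qquad|\langle\xi_i,Z_i\rangle|\le2s-G(x_i)\quad(1\le i\le k).
\end{equation}
This set is closed and convex, contains $0$, and depends definably on $(s,x_0)$.

\begin{lem}[\textbf{Nearly straight curves move in free directions}]\label{tube}
Let $s\in(0,\frac12)$, $L>0$, $w\ge0$ and $q,e\in\R^N$. Let $J$ be a compact interval and let $u:J\to B_R$ be continuous with $\|u(t)-q-te\|\le w$. Then
\[
\int_J\dist\Big(e,\frac{\|e\|}L\Sigma_s(u(t))\Big)\,dt\le C\big(w+L|\log s|\big).
\]
\end{lem}

\begin{proof}
We may assume $e\ne0$. Write $D(x)=\dist(e,\frac{\|e\|}L\Sigma_s(x))\le\|e\|$. By (O1), all choices below can be made definably in $t$ and in the parameters $s,L,w,q,e,J$.

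Choose $x_0(t)$ in $\{x\in B_R;\ \|x-q-te\|\le w\}$ so that $D(x_0(t))$ is at least half the supremum of $D$ on this set. Then $D(u(t))\le2D(x_0(t))$. Let $J'$ be the set of $t$ at which $x_0$ is differentiable and $Lx_0'(t)/\|e\|\notin\Sigma_s(x_0(t))$. Almost everywhere outside $J'$ we have $D(x_0)\le\|x_0'-e\|$.

For $t\in J'$, choose a tuple $(x_i(t),\xi_i(t))_i$ for which \eqref{Z} has no solution with $Z_0=Lx_0'/\|e\|$. In particular the vectors $Z_i=Lx_i'/\|e\|$ violate \eqref{Z}. By (O4), almost everywhere on $J'$,
\[
D(x_0)\le\|e\|\le L\sum_{0\le i,j\le k}\frac{\|x_i'-x_j'\|}{\|x_i-x_j\|+\delta}+L\sum_{i=1}^k\frac{|(G\circ x_i)'|}{2s-G(x_i)}.
\]
By (O2), the functions $G\circ x_i$ and the coordinates of $x_i-x_j$ and of $x_0-q-te$ are $C^1$ and monotone on each of at most $C$ intervals, which cover their domains up to finite sets. Thus $\int_J\|x_0'-e\|\le Cw$. For a coordinate $y$ of $x_i-x_j$, the integral of $|y'|/(|y|+\delta)$ over such an interval is at most $2\log(1+2R/\delta)\le C|\log s|$. The last sum is treated in the same way, because $s\le2s-G(x_i)\le C$.
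\end{proof}

\subsection{Proof of Theorem \ref{virial}}

Fix $n$, to be chosen at the end. Take $s$ so small that Lemma \ref{finite} applies and $h\le h|\log s|\le1/n$. Write $v=u'$.

\medskip\noindent
\textbf{Step 1. A model multiplier.} For $1\le m\le n+1$ we define a curve $u_m$. If $\int_I\|v\|\le r_m$, let $u_m\equiv u(\min I)$. Otherwise, bisect $I$ repeatedly with respect to the arc length of $u$, until the cells have arc length in $(r_m/2,r_m]$. We use the same bisections for all $m$. Let $u_m$ be affine in $t$ on each cell and equal to $u$ at its endpoints. In both cases $\|u-u_m\|\le r_m$.

The derivatives $v_m=u_m'$ are the orthogonal projections of $v$ onto an increasing sequence of subspaces of $L^2(I;\R^N)$. Hence
\begin{equation}\label{mart}
\int_I\langle v_m,v\rangle\ge0,\qquad\|v_m\|_2\le\|v\|_2,\qquad\sum_{m=1}^n\|v_{m+1}-v_m\|_2^2\le\|v\|_2^2.
\end{equation}
The model multiplier $X^0=\frac1{pn}\sum_{m=1}^n(u-u_m)$ therefore satisfies
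\begin{equation}\label{model}
\|X^0\|\le h,\qquad\int_I\langle(X^0)',v\rangle\le\frac1p\|v\|_2^2.
\end{equation}
We shall correct it by a map whose speed is at most $C\omega$, where
\[
\omega=\frac1n\Big(\|v\|+v^*+\sum_{m=1}^nb_m\Big),\qquad v^*=\max_{m\le n}\|v_m\|,\qquad b_m=\dist\Big(v_m,\frac{\|v_m\|}{r_{m+1}}\Sigma_s(u)\Big)\le\|v_m\|.
\]
On a cell $J$ of $u_m$ we have $\|u-u_m\|\le r_{m+1}+\int_J\|v_{m+1}-v_m\|$ and $r_{m+1}\le2h\int_J\|v\|$. Lemma \ref{tube} with $L=r_{m+1}$ gives
\[
\int_Jb_m\le C\int_J\Big(\|v_{m+1}-v_m\|+\frac{\|v\|}n\Big).
\]
Multiply by $\|v_m\|$, which is constant on $J$, and sum over the cells. This gives
\[
\|b_m\|_2^2\le C\|v\|_2\big(\|v_{m+1}-v_m\|_2+\|v\|_2/n\big),
\]
which is also true when $u_m$ is constant. By \eqref{mart} and the Cauchy--Schwarz inequality, $\frac1n\sum_m\|b_m\|_2^2\le Cn^{-1/2}\|v\|_2^2$. Since $\|v^*\|_2\le\sqrt n\|v\|_2$, we obtain
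\begin{equation}\label{omega}
\|\omega\|_2\le Cn^{-1/4}\|v\|_2.
\end{equation}

\noindent
\textbf{Step 2. Correction at $k$ times.} Consider the compact convex sets
\[
\cK(t)=\Big\{X;\ \|X\|\le s\vphi_0'(s)+C_1h,\quad\langle\xi(t),X\rangle\ge G(u(t))-\frac{C_1}n\big(2s-G(u(t))\big)\Big\}.
\]
We claim that, for a suitable $C_1$ and any $t_1<\dots<t_k$ in $I$, there are $X_j\in\cK(t_j)$ with
\begin{equation}\label{claim}
\big\|X_{i+1}-X_i-\big(X^0(t_{i+1})-X^0(t_i)\big)\big\|\le C\Big(\int_{t_i}^{t_{i+1}}\omega+\frac\delta n\Big),\qquad 1\le i<k.
\end{equation}
Let $V_j$ be given by Lemma \ref{finite} for $(x_j,\xi_j)=(u(t_j),\xi(t_j))$. Fix $i<k$ and write $J=[t_i,t_{i+1}]$, $\Delta f=f(t_{i+1})-f(t_i)$, $d=\|\Delta u\|$ and $\mu=\mu(d)$. Then
\[
\frac\mu{pn}\Delta u-\Delta X^0=\frac1{pn}\Big(\sum_{m\le\mu}\Delta u_m-\sum_{\mu<m\le n}\Delta(u-u_m)\Big).
\]
The second sum has norm at most $2\sum_{\mu<m\le n}r_m\le4d$.

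Let $m_i$ be the least $m\in\{1,\dots,\mu\}$ with $\int_J\|v_m\|>r_{m+2}$, and let $m_i=\mu+1$ if there is none. In the first sum, the terms of index $m_i$ and $m_i+1$, if present, have norm at most $\int_Jv^*$. The later terms satisfy $\|\Delta u_m\|\le d+2r_m\le3r_m$, so their norms add up to at most $6r_{m_i+2}\le6\int_Jv^*$. With \eqref{V2}, this yields
\begin{equation}\label{defect}
\Big\|V_{i+1}-V_i-\Delta X^0-\frac1{pn}\sum_{m<m_i}\Delta u_m\Big\|\le C\Big(\int_J\omega+\frac\delta n\Big).
\end{equation}

We remove the remaining sum by means of free directions. Let $m<m_i$, so that $\int_J\|v_m\|/r_{m+1}\le h$. For $t\in J$, pick $Z_0(t)\in\Sigma_s(u(t))$ realizing the distance $b_m(t)$, with $Z_0(t)=0$ if $v_m(t)=0$. Projection onto a closed convex set containing $0$ does not increase the norm, so $\|Z_0(t)\|\le r_{m+1}$. Let $Z_1(t),\dots,Z_k(t)$ solve \eqref{Z} for $x_0=u(t)$ and our tuple. By (O1) these vectors can be taken to be Borel functions of $(u(t),v_m(t))$. Set
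\[
W_j^{i,m}=\int_J\frac{\|v_m(t)\|}{r_{m+1}}Z_j(t)\,dt.
\]
Integrating \eqref{Z} gives
\begin{gather*}
\|W_j^{i,m}\|\le Ch,\qquad|\langle\xi_j,W_j^{i,m}\rangle|\le h\big(2s-G(x_j)\big),\\
\|W_{j+1}^{i,m}-W_j^{i,m}\|\le h\big(\|x_{j+1}-x_j\|+\delta\big),\qquad\|W_{i+1}^{i,m}-\Delta u_m\|\le\int_Jb_m+h\Big(\int_J\|v\|+\delta\Big).
\end{gather*}
Having done this for every $i$, define
\[
X_j=V_j-\frac1{pn}\sum_{i<j}\ \sum_{m<m_i}W_j^{i,m}.
\]
There are at most $kn$ terms, and $h\le1/n$. The first line of estimates and \eqref{V1} show that $X_j\in\cK(t_j)$ for a suitable $C_1$. Moreover,
\[
X_{i+1}-X_i=V_{i+1}-V_i-\frac1{pn}\sum_{m<m_i}W_{i+1}^{i,m}-\frac1{pn}\sum_{l<i}\ \sum_{m<m_l}\big(W_{i+1}^{l,m}-W_i^{l,m}\big).
\]
The second line of estimates and \eqref{defect} now give \eqref{claim}.

\medskip\noindent
\textbf{Step 3. Correction at all times.} Equip $I$ with the metric $\varrho(t,t')=|\int_t^{t'}\omega|+\delta/n$ for $t\ne t'$. By Step 2, Theorem \ref{FS} applies to $F(t)=\cK(t)-X^0(t)$. We obtain $Y:I\to\R^N$ with
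\[
X^0(t)+Y(t)\in\cK(t),\qquad\|Y(t)-Y(t')\|\le C_2\,\varrho(t,t').
\]

\noindent
\textbf{Step 4. Removing the jumps.} This is the only step that uses $(H_p)$. Choose nodes $\min I=\sigma_0<\dots<\sigma_q$ in $I$ with $\int_{\sigma_l}^{\sigma_{l+1}}\omega=\delta/n$ and $\int_{\sigma_q}^{\max I}\omega\le\delta/n$. Let $e_l$ be a unit vector with $\langle\xi(\sigma_l),e_l\rangle=\|\xi(\sigma_l)\|$, and put
\[
Y_l=Y(\sigma_l)+\frac{2C_2\delta}n\,e_l.
\]
Let $\tilde Y$ take the value $Y_l$ at $\sigma_l$, be affine in the variable $\int_{\sigma_0}^t\omega$ between nodes, and be constant after $\sigma_q$. Then $\|\tilde Y'\|\le6C_2\omega$, and $\tilde Y$ is Lipschitz because $\omega$ is bounded.

If $\sigma_l$ is a node adjacent to $t$, then $\|Y(t)-Y(\sigma_l)\|\le2C_2\delta/n$. Also $\|u(t)-u(\sigma_l)\|\le\delta$, because $\|v\|\le n\omega$. By \eqref{holder}, $\langle\xi(t),e_l\rangle\ge\|\xi(t)\|-2K\delta^{p-1}$. Since $\delta^p=s$,
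\[
\langle\xi(t),Y_l-Y(t)\rangle\ge-\frac{4C_2Ks}n,\qquad\|Y_l-Y(t)\|\le4C_2h.
\]
By convexity these inequalities hold with $\tilde Y(t)$ in place of $Y_l$. Thus $X=X^0+\tilde Y$ satisfies
\[
\|X\|\le s\vphi_0'(s)+Ch,\qquad\langle\xi,X\rangle\ge G(u)-\frac Cn\big(2s-G(u)\big).
\]
By \eqref{model} and \eqref{omega}, $\int_I\langle X',v\rangle\le(\frac1p+Cn^{-1/4})\|v\|_2^2$. It remains to choose $n$ with $Cn^{-1/4}\le\eps$ and to set $\vphi(s)=\vphi_0(s)+Cpn\,s^{1/(pn)}$.\qed

\section{Dissipation in damped second order systems}\label{S3}

We make the following assumption on the damping:
\begin{equation}\label{D}
\gamma>0\text{ is bounded},\qquad\tau:=1/\gamma\text{ is Lipschitz},\qquad\limsup_{t\to\infty}\tau'(t)<\frac p{p+2}.
\end{equation}
It holds for $\gamma=a/t^\alpha$ if $0\le\alpha<1$, and also if $\alpha=1$ and $a>1+2/p$.

Let $G$ be tame and let $u$ be a solution of \eqref{sys} with values in $B_R$. By (O4), the total energy $\frac12\|u'\|^2+G(u)$ has derivative $-\gamma\|u'\|^2$, so it decreases to a finite limit. We subtract this limit from $G$. Then
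\begin{equation}\label{E}
E(t):=\tfrac12\|u'(t)\|^2+G(u(t))=\int_t^\infty\gamma\|u'\|^2.
\end{equation}
If $E$ vanishes at some time, then $u$ is eventually constant. We therefore assume $E>0$.

\begin{prop}[\textbf{Dissipation alternative}]\label{alt}
Assume $(H_p)$ on $B_R$ and \eqref{D}, and let $0<\kappa<p/(p+2)$. There are $\eta\in(0,\frac14)$, $C>0$ and a gauge $\vphi$ such that the following holds for all large $t$. With $t^+=t+\eta\tau(t)$, $s=E(t)$ and $s^+=E(t^+)$, we have $\frac12\tau(t)\le\tau\le2\tau(t)$ on $[t,t^+]$,
\begin{equation}\label{len}
\int_t^{t^+}\|u'\|\le\tau(t)\sqrt{s-s^+},
\end{equation}
and at least one of the inequalities
\[
\text{\rm(a)}\quad s^+\le(1-2\kappa\eta)s,\qquad\qquad\text{\rm(b)}\quad\tau(t)\le C\vphi'(s)\sqrt{s-s^+}.
\]
\end{prop}

\begin{proof}
Let $L$ be a Lipschitz constant of $\tau$. Fix $\eta\in(0,\frac14)$ so small that $L\eta\le\frac12$ and
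\[
c:=(1-2\eta)(1-3\eta)-2\kappa\Big(\frac{p+2}{2p}+2\eta\Big)(1+L\eta)>0.
\]
On $[t,t^+]$ we have $|\tau/\tau(t)-1|\le L\eta$. Hence
\[
D:=\int_t^{t^+}\|u'\|^2\le(1+L\eta)\tau(t)(s-s^+),
\]
and \eqref{len} follows from the Cauchy--Schwarz inequality. By \eqref{len} there are $t_1\in[t,t+\eta^2\tau(t)]$ and $t_2\in[t^+-\eta^2\tau(t),t^+]$ with $\|u'(t_i)\|\le\eta^{-2}\sqrt{s-s^+}$.

On $I=[t_1,t_2]$ we have $G(u)\le E\le s$. Apply Theorem \ref{virial} with $\eps=\eta$ and $\xi=-u''-\gamma u'$, modified on a null set. Integration by parts gives
\[
\int_I\langle\xi,X\rangle=\int_I\langle X',u'\rangle-\big[\langle X,u'\rangle\big]_{t_1}^{t_2}-\int_I\gamma\langle X,u'\rangle\le\Big(\frac1p+\eta\Big)D+Cs\vphi'(s)\sqrt{s-s^+}.
\]
By \eqref{Xa} and \eqref{E}, $\langle\xi,X\rangle\ge s^+-2\eta s-\frac{1+\eta}2\|u'\|^2$. Therefore
\[
(t_2-t_1)(s^+-2\eta s)-\Big(\frac{p+2}{2p}+2\eta\Big)D\le Cs\vphi'(s)\sqrt{s-s^+}.
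\]
If (a) fails, then $s-s^+<2\kappa\eta s\le\eta s$. Since $t_2-t_1\ge(1-2\eta)\eta\tau(t)$, the left-hand side is then at least $c\eta\tau(t)s$. This proves (b).
\end{proof}

\section{Convergence results}\label{S4}

\subsection{Convergence above the threshold}

\begin{thm}[\textbf{Main theorem}]\label{main}
Let $p\in[1,2]$, let $G$ be tame and satisfy $(H_p)$ on $B_R$, and let $\gamma$ satisfy \eqref{D}. Let $u$ be a solution of \eqref{sys} with values in $B_R$.
\begin{itemize}
\item[(i)] We have $u'\in L^1$ and $u'(t)\to0$, and $u(t)$ converges to a point $u_\infty$ with $0\in\partial G(u_\infty)$. If $p=2$, then also $u''\in L^1$.
\item[(ii)] Let $E=\frac12\|u'\|^2+G(u)-G(u_\infty)$. There are a gauge $\vphi$ and $c,C>0$ such that, for large $t$,
\[
\vphi(E(t))+\int_t^\infty\|u'\|\le C\,\nu\Big(c\int_{t_0}^t\frac1\gamma\Big),
\]
where $\nu$ is a positive solution of the worst-case equation $\nu'+(\vphi^{-1})'(\nu)=0$.
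\end{itemize}
\end{thm}

\begin{proof}
The result is clear if $u$ is eventually constant, so we work in the setting of Section \ref{S3}. Choose $0<\kappa_0<\kappa<p/(p+2)$ with $\tau'\le\kappa_0$ for large times, and a rational $\theta\in(0,\frac12)$ with $(1-2\theta)\kappa\ge\kappa_0$. Take $\eta$ and $\vphi$ from Proposition \ref{alt}.

That proposition remains true when $\vphi'$ is increased. After adding $s^{\theta/2}$ to $\vphi$, the definable function $s^{1-\theta}\vphi'(s)$ tends to $\infty$ at $0$, so it is nonincreasing near $0$. Starting from a large $t_1$, put $t_{j+1}=t_j^+$, $s_j=E(t_j)$ and $\tau_j=\tau(t_j)$. Since $\gamma$ is bounded, $t_j\to\infty$.

\medskip\noindent
\textbf{Step 1. Inequality (b) holds at every step.} Let $Q_j=\tau_j/(\sqrt{s_j}\,\vphi'(s_j))$. Then
\[
Q_{j+1}\le(1+\kappa_0\eta)\,(s_{j+1}/s_j)^{\frac12-\theta}\,Q_j.
\]
If (a) holds at $t_j$, then $Q_{j+1}\le e^{\kappa_0\eta-(1-2\theta)\kappa\eta}Q_j\le Q_j$. If (b) holds, then $Q_j\le C$ and $Q_{j+1}\le2C$. So $(Q_j)$ is bounded. In case (a) we also have $s_j\le(s_j-s_{j+1})/(2\kappa\eta)$. Hence, with a larger constant,
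\begin{equation}\label{key}
\tau_j\le C\vphi'(s_j)\sqrt{s_j-s_{j+1}}\qquad\text{for all }j\ge1.
\end{equation}

\noindent
\textbf{Step 2. Length and rate.} By \eqref{len}, \eqref{key} and concavity,
\[
\int_{t_j}^{t_{j+1}}\|u'\|\le C\vphi'(s_j)(s_j-s_{j+1})\le C\big(\vphi(s_j)-\vphi(s_{j+1})\big).
\]
Thus $\int_{t_j}^\infty\|u'\|\le C\vphi(s_j)$, and $u$ has a limit $u_\infty$. By \eqref{key} again, $\int_{t_j}^{t_{j+1}}\tau\le\tau_j^2\le C\int_{s_{j+1}}^{s_j}\vphi'^2$. Summing gives $\int_{s_j}^{s_1}\vphi'^2\ge c\int_{t_1}^{t_j}\tau$.

Define $z(\sigma)$ for $\sigma\ge0$ by $\int_{z(\sigma)}^{s_1}\vphi'^2=\sigma$. This is possible because $\vphi'^2$ is not integrable at $0$. Then $\nu=\vphi\circ z$ solves the worst-case equation, and $\vphi(s_j)\le\nu(c\int_{t_1}^{t_j}\tau)$. For $j\ge2$ and $t\in[t_j,t_{j+1}]$ we have $\int_{t_0}^t\tau\le C\int_{t_1}^{t_j}\tau$. This proves the estimate in (ii), with $E$ given by \eqref{E}.

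\medskip\noindent
\textbf{Step 3. The limit.} By \eqref{E}, $\|u'\|$ has a limit, which is $0$ because $u'\in L^1$. So $G(u_\infty)=0$, and the two definitions of $E$ agree. Let $\chi\in C_c^1(0,1)$ be nonnegative with integral $1$, and let $\xi=-u''-\gamma u'$. Integration by parts gives
\begin{equation}\label{avg}
\Big\|\int_0^1\chi(\sigma)\xi(t+\sigma)\,d\sigma\Big\|\le C\int_t^{t+1}\|u'\|.
\end{equation}
The right-hand side tends to $0$, and $\partial G$ is upper semicontinuous with compact convex values. Hence $0\in\partial G(u_\infty)$. If $p=2$, then \eqref{avg} gives $\sup_{[t,t+1]}\|\nabla G(u)\|\le C\int_t^{t+1}\|u'\|$. With \eqref{sys} this yields
\begin{equation}\label{smooth}
\|u'(t)\|+\|\nabla G(u(t))\|+\int_t^{t+1}\|u''\|\le C\int_t^{t+1}\|u'\|,
\end{equation}
and so $u''\in L^1$.
\end{proof}

\begin{rmk}[\textbf{KL potentials}]\label{KL}
The theorem of \cite{BBJ} also covers smooth KL potentials that are not definable. These fit the same scheme. Let $\gamma$ be constant, let $G$ be a KL function with locally Lipschitz gradient, and let $u$ be bounded. Estimate \eqref{smooth} does not use definability, and its right-hand side is at most $C\sqrt{E(t)-E(t+1)}$. So $u'\to0$ and, with the normalization \eqref{E}, $G=0$ on the $\omega$-limit set of $u$.

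By compactness, a finite sum $\psi$ of desingularizing functions is desingularizing near that set. At each large time, either $\|u'\|^2\ge E$, or $G(u)\ge E/2$ and then $\psi'(E/2)\|\nabla G(u)\|\ge1$. This gives \eqref{key} with $t_{j+1}=t_j+1$ and $\vphi(s)=\psi(s/2)+\sqrt s$. Steps 2 and 3 then apply, without any lower bound on $\psi'$.
\end{rmk}

\subsection{Nonconvergence at and below the threshold}

\begin{thm}[\textbf{Optimality}]\label{counter}
Let $p\ge1$ and $a_*=1+2/p$. There is a tame $G:\R^3\to\R$ such that, for every $a\in(1,a_*]$, system \eqref{sys} with $\gamma=a/t$ has a bounded solution without a limit. The function $G$ satisfies $(H_p)$ on every ball if $p\le2$, is $C^2$ if $p>2$, and is semi-algebraic if $p$ is rational.
\end{thm}

The idea of steering a slow variable by switching between fast periodic orbits comes from Hamiltonian dynamics \cite{BG}. The corrected energy in Step 5 is of the type used in \cite{ADR,Mor1}. The notation below is independent of Section \ref{S2}.

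\begin{proof}
Let $\beta(\eta)=[(|\eta|-1)(2-|\eta|)]_+^4$, $\tilde\beta(\eta)=\sign(\eta)\beta(\eta)$ and $b(\eta)=\beta(\eta)-\varkappa\beta(\vartheta\eta)$. We take
\[
G(x,y,z)=\frac1p\big(z_+^p+\mu^pz_-^p\big)+\lambda z_+^p\Big(b\big(\tfrac yz\big)+x\,\tilde\beta\big(\tfrac yz\big)\Big),
\]
where $\varkappa\in\R$ and $\vartheta,\lambda,\mu>0$ will be chosen. The last term is $0$ for $z\le0$. It is positively $p$-homogeneous in $(y,z)$ and $C^3$ where $(y,z)\ne0$. The regularity assertions follow, and $G$ is definable in $\R_{\exp}$.

All orbits below cross $\{z=0\}$ transversally, along arcs on which $G$ depends only on $z$. There we use $z$ as the independent variable, and the equations are smooth in all the other variables. Consequently the return maps below are $C^2$ in the data and in the parameters.

\medskip\noindent
\textbf{Step 1. The frozen system in $z>0$.} Let $Z:[0,T]\to\R_+$ solve $\ddot Z=-Z^{p-1}$, $Z(0)=0$, $\dot Z(0)=1$, up to its first return to $0$. For $y>0$ put $M(y)=\int_0^TZ^p\beta(y/Z)$. This function is $C^3$, nonnegative, not identically zero, and zero for large $y$.

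On a component of $\{M'\ne0\}$, the function $yM''/M'$ is not constant, since a nonzero multiple of a power of $y$ cannot vanish at the right endpoint. Choose points $y_0$ and $\vartheta y_0$ where it takes different values, and set $\varkappa=M'(y_0)/(\vartheta M'(\vartheta y_0))$. Then $M(y_0)>0$, and $y_0$ is a nondegenerate critical point of $M_b(y)=M(y)-\varkappa M(\vartheta y)$.

Consider the frozen system in the plane,
\[
\ddot Q=-\nabla_QG(0,Q),\qquad Q(0)=(Y,0),\qquad\dot Q(0)=\big(V,\sqrt{1-V^2}\big),
\]
with $(Y,V)$ near $(\pm y_0,0)$ and $\lambda$ small. Let $(Y_1,V_1)$ be the first components of $Q$ and $\dot Q$ at the first return to $z=0$. As $\lambda\to0$, we have $V_1(\cdot,0)/\lambda\to-M_b'$ in $C^1$ near $y_0$. Also $\lambda^{-1}\int\partial_xG(0,Q)\to M(Y)$ uniformly there, for $V=0$.

Fix $\lambda$ so small that $V_1(\cdot,0)$ has a simple zero $Y_*>0$ at which $\int\partial_xG(0,Q)>0$. By symmetry $-Y_*$ is also a simple zero, and the integral there has the opposite sign. Put $J_\pm=[\pm Y_*-\rho,\pm Y_*+\rho]$. Call a $C^1$ graph $V(Y)$ over $J_\pm$ \emph{flat} if $|V|,|dV/dY|\le\rho_1$. Choose $\rho$ small, and then $\rho_1$ much smaller. There are then $c_0,K>0$ such that, along every flat graph over $J_\pm$,
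\begin{equation}\label{kick}
|V_1|\le\tfrac12,\quad\Big|\frac{dV_1}{dY}\Big|\ge c_0,\quad V_1\text{ takes the values }c_0\text{ and }-c_0,\quad2K\le\pm\int\partial_xG(0,Q)\le3K.
\end{equation}
None of these choices depends on $\mu$.

\medskip\noindent
\textbf{Step 2. The horseshoe.} In $z<0$ the first coordinate moves freely. By scaling, the orbit returns to $z=0$ with
\[
Y^+=Y_1+\mu^{-1}TV_1(1-V_1^2)^{\frac1p-\frac12},\qquad V^+=V_1.
\]
The function $V(1-V^2)^{1/p-1/2}$ has positive derivative on $[-\frac12,\frac12]$. Let $D=Y_*+\rho+1$. By \eqref{kick}, we can fix $\mu$ so small that, along every flat graph,
\begin{equation}\label{shoe}
\Big|\frac{dY^+}{dY}\Big|\ge5,\qquad Y^+\text{ covers }[-D,D],\qquad|V^+|,\Big|\frac{dV^+}{dY^+}\Big|\le\frac{\rho_1}2\ \text{ where }|Y^+|\le D.
\end{equation}
The potential is now fixed.

\medskip\noindent
\textbf{Step 3. The true return map.} Suppose that a solution $(x,y,z)$ of \eqref{sys} crosses $z=0$ upwards at time $t$. We describe its state by $(Y,V,S)$, where
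\begin{gather*}
w=\|(y',z')\|,\quad r=w^{2/p},\quad Y=\frac yr,\quad V=\frac{y'}w,\quad A=\frac{x'}w,\quad B=\frac1{wt},\\
S=(x,A,\log w,\log t).
\end{gather*}
Evaluate $Q=(y,z)/r$, $x$ and $P=x'/w$ at time $t+\sigma r/w$. As functions of $\sigma$ they satisfy
\begin{equation}\label{resc}
\ddot Q=-\nabla_QG(x,Q)-\tilde\gamma\dot Q,\quad\dot x=rP,\quad\dot P=-r\,\partial_xG(x,Q)-\tilde\gamma P,\qquad\tilde\gamma=\frac{arB}{1+rB\sigma}.
\end{equation}
Mark the values at the next upward crossing by $+$, and regard $r$ and $B$ as free parameters in \eqref{resc}. Then $(Y^+,V^+)$ and $S^+-S$ are $C^2$ functions of $(Y,V,x,A,r,B)$ near $J_\pm\times[-\rho_1,\rho_1]\times\{0\}$. At $x=A=r=B=0$, the map $(Y^+,V^+)$ is that of Step 2. When $r=0$, conservation of energy gives $S^+=S$. Hence
\begin{equation}\label{slow}
S^+=S+r\,\Xi(Y,V,x,A,r,B),\qquad\Xi\in C^1.
\end{equation}
By \eqref{resc}, the $A$-component of $\Xi(Y,V,0,0,0,0)$ is $-\int\partial_xG(0,Q)$.

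Call a state \emph{small} if $|x|,|A|,r,B\le\eps$. Along a graph $(V,S)(Y)$ of small states, with $V$ flat and $\|dS/dY\|\le1$, we have $\|d(r\Xi)/dY\|\le C_1r$. Here $C_1$ does not depend on the small number $\eps$. A \emph{curve of sign $\pm$} is a $C^1$ graph $(V,S)(Y)$ over $J_\pm$ with $V$ flat and $\|dS/dY\|\le C_1r$.

Let $\eps$ be small, and consider a curve made of small states. By \eqref{slow}, $r^+/r=1+O(\eps)$ and $\|dS^+/dY\|\le2C_1r$. Along the curve, $(Y^+,V^+)$ is $O(\eps)$-close in $C^1$ to the frozen map. So \eqref{shoe} gives $|dY^+/dY|\ge4$, and then $\|dS^+/dY^+\|\le C_1r^+$. By the rest of \eqref{shoe}, \emph{the image of the curve contains a curve of each sign.}

\medskip\noindent
\textbf{Step 4. Steering.} We want $x$ to follow $f(t)=\frac\eps2\sin\log\log t$. Set
\[
g=\frac{x'-f'(t)}w=A-B\,tf'(t).
\]
For $t\ge3$, the term $B\,tf'(t)$ has gradient $O(B)$ as a function of $S$. By \eqref{kick} and \eqref{slow}, on a curve of sign $\pm$ made of small states,
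\begin{equation}\label{push}
Kr\le\mp(g^+-g)\le4Kr,
\end{equation}
provided $\eps$ is small. Since $\|dS^+/dY\|\le2C_1r$, the oscillation of $g^+$ on the image is at most $C_2\min r^+$, with $C_2$ independent of $\eps$.

Fix $q\in(1/a_*,1)$, take $t_0$ large and put $w_0=t_0^{-q}$. Let $\cC_0$ be the curve of sign $+$ given by $V=0$, $t=t_0$, $w=w_0$, $x=f(t_0)$ and $g=0$. As long as $\cC_j$ consists of small states, choose a curve $\cC_{j+1}$ in its image. We take it of sign $+$ if $g^+\ge0$ somewhere on the image, and of sign $-$ otherwise. Then $\pm g\ge-C_2r$ on each chosen curve of sign $\pm$.

Let $C_3=C_2+5K$. If $|g|\le C_3r$ on $\cC_j$, then \eqref{push} gives $|g^+|\le(C_3-K)r\le C_3r^+$ for small $\eps$. We now fix $\eps$. By induction,
\begin{equation}\label{track}
|g|\le C_3r\quad\text{on all the curves constructed.}
\end{equation}

\noindent
\textbf{Step 5. The construction never stops.} Let $\bar w(t)=w_0(t/t_0)^{-a/a_*}$. We show by induction that, if $t_0$ is large enough, then on every $\cC_j$
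\begin{equation}\label{boot}
\tfrac12\le w/\bar w(t)\le2,\qquad|x-f(t)|\le\eps/4.
\end{equation}
Below, constants do not depend on $j$ or $t_0$, and $o(1)$ refers to $t_0\to\infty$, uniformly in $j$. Since $a\le a_*$, we have $t\bar w(t)\ge t_0w_0\to\infty$. So \eqref{boot} and \eqref{track} imply that $r$, $B$ and $A$ are $o(1)$, and the states are small.

Assume \eqref{boot} on $\cC_0,\dots,\cC_j$. Each point of $\cC_{j+1}$ is reached by a solution passing through these curves. Let $E$ be its total energy and let $\Pi=yy'+zz'$. By \eqref{resc} and \eqref{track}, at all times up to the arrival on $\cC_{j+1}$,
\[
C^{-1}\bar w^2\le E\le C\bar w^2,\qquad|\Pi|+|x'-f'|\le C\bar w^{a_*}.
\]
Since $a>1$, it follows that $|x-f|\le C\int_{t_0}^\infty\bar w^{a_*}\le Ct_0w_0^{a_*}=o(1)$.

Next put $F=E+\frac{2a}{(p+2)t}\Pi$, so that $F/E=1+O(\bar w^{2/p})$. Euler's identity $y\partial_yG+z\partial_zG=pG$ gives
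\[
F'=-\frac{2a}{a_*t}E-\frac{2a}{(p+2)t}\,x'^2-\frac{2a(a+1)}{(p+2)t^2}\,\Pi.
\]
Using $|f'|\le1/(t\log t)$ and $t\bar w\ge1$, we deduce
\[
\Big|\frac d{dt}\log\frac F{\bar w^2}\Big|\le\frac Ct\Big(\bar w^{2/p}+\frac1{\log^2t}\Big).
\]
The integral of the right-hand side over $[t_0,\infty)$ is $o(1)$. At crossings, $F=(\frac12+o(1))w^2$. Hence $w/\bar w=1+o(1)$ on $\cC_{j+1}$, which completes the induction.

The points of $\cC_0$ whose successive returns lie in $\cC_1,\dots,\cC_j$ form a decreasing sequence of nonempty compact sets. A point in their intersection gives a solution that passes through every $\cC_j$. Its return times are comparable to $\bar w^{2/p-1}$, so the crossings do not accumulate and the solution is global. It satisfies $(y,z)\to0$ and $|x-f|\le\eps/4$. Since $f$ oscillates between $-\eps/2$ and $\eps/2$, the solution is bounded and has no limit.
\end{proof}

\section{Consequences}\label{S5}

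\begin{cor}[\textbf{Classification of power dampings}]\label{iff}
Let $p\in[1,2]$ and $\gamma(t)=a/t^\alpha$ with $a>0$ and $\alpha\ge0$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $N$ and every tame $G$ satisfying $(H_p)$ on all balls, every bounded solution of \eqref{sys} converges.
\item[(ii)] All these solutions have finite length.
\item[(iii)] Either $\alpha<1$, or $\alpha=1$ and $a>1+2/p$.
\end{itemize}
\end{cor}

\begin{proof}
Theorem \ref{main} shows that (iii) implies (ii), and (ii) clearly implies (i). If $\alpha=1$ and $1<a\le1+2/p$, then (i) fails by Theorem \ref{counter}.

In the remaining cases, $\exp(-\int_{t_0}^t\gamma)$ is not integrable. Take $G(u)=(\|u\|^2-1)^2$ on $\R^2$ and a solution with total energy less than $1$ and $\det(u,u')\ne0$. It stays in a compact annulus around the origin, and $\exp(\int_{t_0}^t\gamma)\det(u,u')$ is constant. Its polar angle is therefore unbounded, and (i) fails.
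\end{proof}

\begin{cor}[\textbf{Real-analytic functions}]\label{an}
Let $G$ be real-analytic and let $\gamma=a/t^\alpha$, where either $0\le\alpha<1$ and $a>0$, or $\alpha=1$ and $a>2$. Every bounded solution has finite length and converges to a critical point $u_\infty$. For some $\beta>0$ and all large $t$,
\[
\|u(t)-u_\infty\|\le Ct^{-\beta},\qquad\tfrac12\|u'(t)\|^2+G(u(t))-G(u_\infty)\le Ct^{-1-\alpha-2\beta}.
\]
\end{cor}

\begin{proof}
The function $G$ is tame in $\R_{\rm an}$ and satisfies $(H_2)$. By (O5) and concavity, the gauge in Proposition \ref{alt} satisfies $\vphi'(s)\le\vphi(s)/s\le\theta_1s^{\theta_1-1}$ near $0$, for every small $\theta_1>0$. So we may use $\vphi(s)=s^{\theta_1}$ in the proof of Theorem \ref{main}. Then $\nu(\sigma)=O(\sigma^{-\theta_1/(1-2\theta_1)})$, and we take $\beta=(1+\alpha)\theta_1/(1-2\theta_1)$.
\end{proof}

\begin{cor}[\textbf{Nesterov's flow}]
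Let $\gamma=3/t$. If $G$ is $C^1$ and semi-algebraic, then every bounded solution has finite length and converges to a critical point. Convergence can fail if $G$ is only locally Lipschitz and semi-algebraic.
\end{cor}

\begin{proof}
By (O5), $\nabla G$ is H\"older on each ball. So $(H_p)$ holds there for some $p>1$, and $3>1+2/p$. The second assertion is Theorem \ref{counter} with $p=1$.
\end{proof}

\begin{rmk}[\textbf{Scope}]
(a) Definability cannot be dropped from Theorem \ref{main}, even for $C^\infty$ convex potentials. This follows from the examples of \cite{Mor2} with $2<a<3$.

(b) The gauge in Theorem \ref{main} comes from the virial inequality. We do not claim that it is the best desingularizing function of $G$.

(c) In Corollary \ref{an}, the condition $a>2$ is necessary for finite length: for $G(u)=u^2/2$, nonzero solutions oscillate with amplitude of order $t^{-a/2}$. Theorem \ref{counter} with $p>2$ gives $C^2$ semi-algebraic examples of nonconvergence for every $a\in(1,2)$. We do not know whether convergence itself can fail for \emph{analytic} $G$ when $1<a\le2$.
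\end{rmk}

\appendix
\section{Appendix: facts on o-minimal structures}

An o-minimal structure on the real field is a sequence of Boolean algebras of subsets of $\R^n$, $n\ge1$. It contains the algebraic sets and is stable under products and projections, and its subsets of $\R$ are the finite unions of points and intervals. Its members, and the maps whose graphs are members, are called \emph{definable}. Examples are the semi-algebraic sets, the structure $\R_{\rm an}$ generated by restricted analytic functions, and the structure $\R_{\exp}$ generated by the exponential. Facts (O1), (O2) and (O5) can be found in \cite{vdD,vdDM}.

\begin{itemize}
\item[(O1)] A set described by a first-order formula in definable sets is definable. Every definable family of nonempty sets has a definable selection. Definable maps are Borel.
\item[(O2)] The domain of a definable function of one variable splits into finitely many points and open intervals, on each of which the function is $C^1$ and monotone. The derivative is definable. In a definable family, the number of pieces is bounded independently of the parameter.
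\item[(O3)] If $g$ is definable and bounded on $(0,s_0)$, then $sg'(s)\to0$ as $s\to0$. Indeed, the limit exists in $[-\infty,\infty]$ by (O2), and a nonzero limit would make $g$ unbounded.
\item[(O4)] If $G$ is tame, then the graph of $\partial G$ over a ball is definable. For an absolutely continuous curve $x$ and almost every $t$, we have $(G\circ x)'(t)=\langle\xi,x'(t)\rangle$ for all $\xi\in\partial G(x(t))$. See \cite{BDLS} and \cite[Theorem 5.8]{DDKL}.
\item[(O5)] In the semi-algebraic structure and in $\R_{\rm an}$, every continuous definable map on a compact set is H\"older continuous.
\end{itemize}

\end{document}
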